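# Fermionic Superfluidity: From the Critical Temperature and the Pairing Gap Back to the Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dilute Fermi superfluid is usually said to remember only one property of the force between its particles, the scattering length. This is why cold atoms can imitate the neutrons in the crust of a neutron star. Here we prove that, in BCS theory, the superfluid determines the whole force. For exponentially decaying interactions with negative scattering length and no bound state, the critical temperature along any sequence of densities tending to zero fixes the $s$-wave interaction uniquely. The interaction may be strong, nonlocal and energy dependent, so the critical temperature holds more information than the phase shifts at all energies. The zero-temperature gap, as a function of the chemical potential, likewise fixes a local potential whose radial integral is finite and nonzero. Both proofs use exponentially small terms, and both concern exact data.

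## I. Introduction

Lithium atoms in a trap and neutrons in a star feel very different forces, yet at low density they form nearly the same superfluid. The pairs are so large that they seem to notice only the product $k_Fa$ of the Fermi momentum and the scattering length. Lopez, Kelly, Dauer and Vitali [1] build on this universality (see also [2]) and close with a question. If the cooling of a star reveals its pairing gap, what does that teach us about the interaction, and could the superfluid then be copied in a laboratory?

This is an inverse problem. Its natural data are the gap and the critical temperature $T_c$, whose density dependence is the input of cooling calculations [3].

Earlier work runs from the interaction to the data. For local potentials with $a<0$ and no bound state, Hainzl and Seiringer [4] proved that

$$
T_c=\mu\,(c_0+o(1))\,e^{\pi/(2a\sqrt\mu)},\qquad c_0=\tfrac8\pi e^{\gamma-2},
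\tag{1}
$$

as the chemical potential $\mu$ tends to zero. Lauritsen [5] proved the analogue for the gap. These formulas let us recover one number, $a$. High-density asymptotics [6] and estimates of exponentially small corrections [7] are also known.

In nuclear physics, the gap has long been related to the phase shift [8]. For separable potentials it can be computed from the phase shift [9], and realistic forces give nearly equal gaps [10], although phase-equivalent interactions need not [11]. The phase shift itself determines a local potential without bound states, but not a general nonlocal one [12]. Other inversions use richer data, such as tunnelling spectra or pair correlations [13]. We know of no earlier theorem that recovers an interaction from the curve of $T_c$ or of the gap.

The purpose of this paper is to prove two such theorems within BCS theory. Section II introduces the gas and states the result for $T_c$, and Section III proves it. Section IV turns to the gap, and Section V draws the consequences for cold atoms and neutron stars. Two longer derivations are given in the appendices.

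## II. Fermi gases

We set $\hbar^2/2m=k_B=1$ and write $\mu=k^2$ and $\xi=\varepsilon-\mu$, where $\varepsilon$ is the kinetic energy. We consider spin-1/2 fermions that pair in the $^1S_0$ channel through an interaction $2V$. Radial wave functions belong to $L^2(0,\infty)$, and $H_0=-d^2/dr^2$ has a Dirichlet condition at $r=0$.

### A. The interaction

We call $V$ *admissible* if it has three properties.

1. **Short range.** As a quadratic form, $V(k)=\rho W(k)\rho$. Here $\rho(r)>0$ satisfies $\int_0^\infty re^{2br}\rho^2dr<\infty$ for some $b>0$. The operator $W(k)$ is bounded, real and symmetric, and is given by a convergent power series in $k$ near $0$.
2. **No bound state or zero-energy resonance.** For some $0<c<1$, we have $(1-c)H_0+V(0)\ge0$.
3. **Negative scattering length.** We have $a<0$.

The first property covers local potentials with Yukawa tails and cores, as well as exponentially decaying nonlocal kernels. The optional dependence on $k$ accommodates a closed Feshbach channel, eliminated at pair energy $2\mu$. We regard two interactions as equal if they agree for all small $k$. Any two can be written with the common weight $\rho_1+\rho_2$.

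The operator $\rho H_0^{-1/2}$ is Hilbert–Schmidt, with squared norm $\int r\rho^2dr$. Property 2 therefore persists for small $k$, after decreasing $c$.

The free waves $s_\varepsilon(r)=\sin(\sqrt\varepsilon\,r)/\sqrt\varepsilon$ are complete with respect to the measure $d\nu=\sqrt\varepsilon\,d\varepsilon/\pi$ on $(0,\infty)$. Define

$$
\varphi(\varepsilon)=\rho s_\varepsilon,\qquad P(\varepsilon)=\varphi(\varepsilon)\varphi(\varepsilon)^T,\qquad Q(\varepsilon,\mu)=\frac{P(\varepsilon)-P(\mu)}{\varepsilon-\mu}.
$$

The vector $\varphi(\varepsilon)$ is analytic for $|\operatorname{Im}\sqrt\varepsilon|<b$. Each derivative of $\varphi$, $P$ and $Q$ is bounded on nonnegative energies.

The standing-wave Green operator $G=\mathrm{PV}\!\int P\,d\nu/\xi$ has the kernel $\rho(r)s_\mu(r_<)\cos(kr_>)\rho(r')$. It is Hilbert–Schmidt and analytic in $\mu$ on the same domain. Property 2 makes $1+WG$ invertible at $k=0$. Hence

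$$
R=(1+WG)^{-1}W,\qquad \mathcal K(\varepsilon,\varepsilon')=\varphi(\varepsilon)^TR\,\varphi(\varepsilon')
\tag{2}
$$

are symmetric and analytic in $k$ near $0$.

The function $\mathcal K$ is the off-shell reaction matrix. Scattering experiments measure only $\kappa=\mathcal K(\mu,\mu)=-\tan\delta/k$, where $\delta$ is the phase shift. The value of $\kappa$ at $k=0$ is $a$.

### B. How cold is the transition?

The critical temperature is given by the linear criterion [14]

$$
T_c=\inf\{T>0:\ K_T+V\ge0\},\qquad K_T=\xi\coth(\xi/2T),
$$

with $\varepsilon$ replaced by $H_0$. We reduce it to one scalar equation by separating off the Fermi surface, an idea taken from [4, 15].

Put $t=T/\mu$ and $f=(e^{\xi/T}+1)^{-1}$. Since $K_T\ge(1-c)\xi+2cT$, property 2 gives $T_c\le\mu/2c$. We may therefore assume $t\le1/2c$. From $1/K_T=(1-2f)/\xi$ we obtain

$$
\rho K_T^{-1}\rho=G+mP(\mu)+M,\qquad m=-2\,\mathrm{PV}\!\int\frac f\xi\,d\nu,\qquad M=-2\int fQ\,d\nu.
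$$

Here $\|M\|=O(k^3)$. By the Birman–Schwinger principle, $K_T+V$ has a zero eigenvalue exactly when

$$
1+W\rho K_T^{-1}\rho=(1+WG)\bigl(1+RM+mRP(\mu)\bigr)
$$

is not invertible. Because $P(\mu)$ has rank one, this condition is

$$
1+m\Phi=0,\qquad \Phi(k,t)=\varphi(\mu)^T(1+RM)^{-1}R\,\varphi(\mu)=a+O(k).
\tag{3}
$$

To expand in $t$ we use Sommerfeld's formula:

$$
\int_0^\infty\frac{g(x)\,dx}{e^{(x-1)/t}+1}=\int_0^1g\,dx+\sum_{j=1}^{N-1}\sigma_jt^{2j}g^{(2j-1)}(1)+O(t^{2N}),
\qquad \sum_{j\ge0}\sigma_jz^{2j}=\frac{\pi z}{\sin\pi z}.
\tag{4}
$$

Its error is controlled by $\sup|g|/(1+\sqrt x)$ and by the first $2N-1$ derivatives of $g$ on $[\frac12,\frac32]$.

Writing $\sqrt x/(x-1)=1/(x-1)+1/(1+\sqrt x)$, we find

$$
m=\frac{2k}\pi\Bigl[\ln\frac{c_0}t+\omega(t)\Bigr].
$$

The function $\omega$ is continuous and independent of $V$. It has an asymptotic expansion in $t^2$ without constant term.

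For small $k$, the quantity $1+m\Phi$ is positive at $t=1/2c$ and negative as $t\to0$, so (3) has a root. Since $K_T$ increases strictly with $T$, it follows that $T_c>0$. The operator $K_T^{-1/2}VK_T^{-1/2}$ is compact and continuous in $T$, so $t_c=T_c/\mu$ itself solves (3). Thus $m=-1/a+O(k)$, and $t_c$ is of order $e^{\pi/(2ka)}$.

Now apply (4) to $g(x)=\sqrt x\,Q(k^2x,k^2)$. This expands $M$, and hence $\Phi$, in powers of $t^2$. With $\Psi=-1/\Phi-(2k/\pi)\omega$, equation (3) becomes

$$
\frac{2k}\pi\ln\frac{c_0}{t_c}=\Psi(k,t_c),\qquad \Psi(k,t)=\sum_{j<N}\Psi_j(k)\,t^{2j}+O(t^{2N}).
\tag{5}
$$

This holds for every $N$, uniformly in small $k$. **Each coefficient $\Psi_j$ is analytic at $k=0$.** We write $\hat\Phi$ and $\hat\Psi$ for the resulting formal series in $k$ and $t^2$. Each determines the other.

### C. The limits of "universality"

Let $V$ be independent of $k$ for the moment. At $t=0$, expansion of (3) gives

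$$
\Psi_0=k\cot\delta+2\int_0^\mu\frac{\mathcal K(\varepsilon,\mu)^2/\kappa^2-1}{\xi}\,d\nu+O(k^6).
$$

Let $\eta=-\partial_\varepsilon\ln|\mathcal K(\varepsilon,0)|$ at $\varepsilon=k=0$. Then

$$
\ln\frac{T_c}{c_0\mu}=-\frac\pi2\cot\delta(k)+\frac43\eta k^2+O(k^4).
$$

The first term is the familiar phase-shift formula [8] and contains (1). The second already involves an off-shell quantity. Our main result says that every other off-shell quantity eventually appears too.

**Theorem 1.** *Let $V_1\ne V_2$ be admissible. There are integers $j\ge0$ and $n\ge-1$ and a constant $C\ne0$ such that*

$$
\ln\frac{T_{c,1}}{T_{c,2}}=(C+o(1))\,k^n\Bigl(\frac{T_{c,1}}{\mu}\Bigr)^{2j}\qquad(k\to0).
\tag{6}
$$

*In particular, two admissible interactions are equal if their critical temperatures agree along a sequence of chemical potentials, or of densities, tending to zero.*

## III. The interaction from the critical temperature

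We first show that $\hat\Phi$ determines $V$. We then show that a difference in $\hat\Phi$ is visible in $T_c$.

### A. The thermal moments

Expand $Q(\varepsilon,\mu)=\sum_lQ_l(\mu)\varepsilon^l$ near $\varepsilon=0$. Let $I_l(t)$ be the formal Sommerfeld series (4) for $g=x^{l+1/2}$.

For small $k$, the expansion of $Q(k^2x,k^2)$ converges with all its derivatives on $0\le x\le2$. We may therefore compute the coefficients in (4) term by term. The formal series of $M$ is

$$
\sum_lQ_lY_l,\qquad Y_l=-\frac2\pi k^{2l+3}I_l(t).
\tag{7}
$$

Consequently $\hat\Phi$ is obtained by substituting these $Y_l$ into the formal power series

$$
\mathcal P(k;Y_0,Y_1,\dots)=\sum_{n\ge0}(-1)^n\,\varphi(\mu)^T\Bigl(R\sum_lQ_lY_l\Bigr)^nR\,\varphi(\mu).
$$

The substitution loses no information, for the following reason.

**Lemma.** *The formal series $I_0,I_1,I_2,\dots$ are algebraically independent over $\mathbb C$.*

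The proof is in Appendix A. To apply the lemma, fix $N$. The coefficient of $k^N$ in $\hat\Phi$ is a polynomial in finitely many $I_l$. In that polynomial, the coefficient of $\prod I_l^{n_l}$ is $(-2/\pi)^{\sum n_l}$ times the coefficient of

$$
k^{N-\sum(2l+3)n_l}\prod Y_l^{n_l}
$$

in $\mathcal P$. By the lemma, $\hat\Phi$ determines every coefficient of $\mathcal P$.

### B. Rebuilding the interaction

We need only the terms of degree at most two in the $Y_l$. Put $v=R\varphi(\mu)$ and $u(\varepsilon)=\mathcal K(\varepsilon,\mu)$. Then

$$
\mathcal P=\kappa-\sum_lA_lY_l+\sum_{l,l'}S_{ll'}Y_lY_{l'}+\cdots,
$$

where $A_l$ and $S_{ll'}$ are the Taylor coefficients of

$$
A(\varepsilon)=v^TQ(\varepsilon,\mu)v,\qquad S(\varepsilon,\varepsilon')=v^TQ(\varepsilon,\mu)\,R\,Q(\varepsilon',\mu)v.
$$

Since $S$ is symmetric, the quadratic form determines each $S_{ll'}$. The functions $\kappa$, $A$ and $S$ are analytic near $k=\varepsilon=\varepsilon'=0$, so their Taylor coefficients determine them there.

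Inserting the definition of $Q$ gives

$$
u(\varepsilon)^2=\kappa^2+(\varepsilon-\mu)A(\varepsilon),
\tag{8}
$$

$$
u(\varepsilon)\,\mathcal K(\varepsilon,\varepsilon')\,u(\varepsilon')=(\varepsilon-\mu)(\varepsilon'-\mu)S(\varepsilon,\varepsilon')+\kappa\bigl[u(\varepsilon)^2+u(\varepsilon')^2\bigr]-\kappa^3.
\tag{9}
$$

Near the origin $u$ is close to $a<0$, so (8) determines $u$. Equation (9) then determines $\mathcal K$ near the origin, and analytic continuation determines it for all $\varepsilon,\varepsilon'>0$.

The vectors $\varphi(\varepsilon)$ span a dense subspace, because $\rho>0$ and the sine transform is injective. We therefore know $R$. Finally, (2) inverts to

$$
W=R\,(1-GR)^{-1}.
$$

Thus $\hat\Phi$ determines $V$.

### C. Separating the scales

Let $V_1\ne V_2$. By what we have just proved, there is a first index $j$ for which $\Psi_j^{(1)}\not\equiv\Psi_j^{(2)}$. By analyticity,

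$$
\Psi_j^{(1)}-\Psi_j^{(2)}=(C'+o(1))k^{n+1}
$$

with $C'\ne0$ and $n\ge-1$. Let $t_i=T_{c,i}/\mu$ and $\ell=\ln(t_1/t_2)$. Equation (5) gives

$$
\frac{2k}\pi\ell=\Psi^{(2)}(k,t_2)-\Psi^{(1)}(k,t_1).
$$

Both $t_i$ are smaller than any power of $k$. If $j=0$, equation (6) follows at once.

If $j\ge1$, then $k\ell=O(t_1^2+t_2^2)$, so $t_2/t_1\to1$. Expanding to order $j$,

$$
\frac{2k}\pi\ell=\sum_{i=1}^j\Psi_i^{(2)}\,(t_2^{2i}-t_1^{2i})-(C'+o(1))k^{n+1}t_1^{2j}+O(t_1^{2j+2}).
$$

The sum is $O(t_1^2|\ell|)=o(k|\ell|)$. This proves (6) with $C=-\pi C'/2$.

At $T_c$ the BCS density is that of the ideal gas, $k_F^3=\frac{3\pi}2\int f\,d\nu$. It increases strictly with $\mu$ at fixed $T$, and $k_F^3\ge k^3/2$. Equal densities and equal critical temperatures therefore imply equal $\mu$, and $k_F\to0$ implies $k\to0$. This completes the proof of Theorem 1. ∎

### D. How small can the difference be?

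Every exponent $j\ge1$ occurs in (6). Consider separable interactions $V=-\Gamma|g\rangle\langle g|$, and write $g(\varepsilon)=\langle s_\varepsilon,g\rangle$. For these,

$$
-\frac1\Phi=m+\frac{\Gamma^{-1}-\int g^2K_T^{-1}d\nu}{g(\mu)^2}.
$$

For $N\ge1$ choose

$$
g_1=\frac1{1+\varepsilon},\quad \Gamma_1=1,\qquad
g_2=g_1\Bigl[1+\Bigl(\frac{\xi}{1+\varepsilon}\Bigr)^{2N}\Bigr],\quad
\frac1{\Gamma_2}=1+\int\frac{g_2^2-g_1^2}{|\xi|}\,d\nu.
$$

In position space each $g_i$ is a polynomial times $e^{-r}$. The coupling $\Gamma_2$ is analytic in $k$, as one sees by writing $1/|\xi|=(1-2\cdot\mathbf 1_{\varepsilon<\mu})/\xi$. Both interactions are admissible, with $a=-2$. Moreover,

$$
\Psi^{(2)}-\Psi^{(1)}=(1+\mu)^2\int(g_2^2-g_1^2)\,\frac{2\,d\nu}{|\xi|\,(e^{|\xi|/T}+1)}.
$$

The integrand is nonnegative, and $g_2^2-g_1^2$ vanishes to order exactly $2N$ at $\xi=0$. The difference is therefore of exact order $t^{2N}$, so $j=N$. No fixed number of terms of (5) suffices for the whole admissible class.

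## IV. The interaction from the pairing gap

At zero temperature, the pair wave function $\alpha$ and the gap function $\Delta$ satisfy

$$
\alpha(\varepsilon)=\frac{\Delta(\varepsilon)}{E(\varepsilon)},\qquad \Delta(\varepsilon)=-\langle s_\varepsilon,V\alpha\rangle,\qquad E=\sqrt{\xi^2+|\Delta|^2}.
\tag{10}
$$

We identify $\alpha$ with $\int\alpha(\varepsilon)s_\varepsilon\,d\nu$ and require $\int(1+\varepsilon)|\alpha|^2d\nu<\infty$. The pairing gap is $D=|\Delta(\mu)|$ for a nonzero solution. For the potentials below and small $\mu$, Appendix B shows that this solution exists and is unique up to a phase.

**Theorem 2.** *Let $V_1(r)$ and $V_2(r)$ be admissible local potentials, independent of $k$, with*

$$
\int_0^\infty|V_i|\,e^{2br}dr<\infty,\qquad\int_0^\infty V_i\,dr\ne0.
$$

*If their pairing gaps agree along a sequence of chemical potentials tending to zero, then $V_1=V_2$.*

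This does not follow from Theorem 1. The ratio $D/T_c$ is universal only asymptotically, and our argument depends on exponentially small terms.

The proof, given in Appendix B, takes a different route. We expand $\ln(1/D)$ in powers of $D^2$ and show that the low-density data determine every coefficient. We then continue the coefficients analytically to high density, where they reveal the moments $\int r^{2j}V\,dr$ one after another.

## V. Cold atoms and neutron stars

Theorem 1 has four consequences for the program of [1].

**Pairing sees more than scattering.** Two different admissible interactions may have the same phase shift at every energy. By (6), one of them nevertheless has a strictly higher $T_c$ at all sufficiently small $\mu$.

**An exact copy must be a scale model.** Suppose that two admissible gases have the same $T_c/k_F^2$ at the same values of $k_Fa$, along a sequence $k_Fa\to0^-$. Rescale lengths in one gas so that the scattering lengths agree. Theorem 1 then makes the interactions equal. The exact universality classes of $T_c$ are thus single interactions, up to a change of length scale.

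**No zero-range model is an exact copy.** The critical temperature of a zero-range model obeys $m=k\cot\delta$. We allow $k\cot\delta$ to be any analytic function of $k$ that is positive at $k=0$, which includes the usual models of broad and narrow Feshbach resonances. This is equation (3) with $\Phi$ independent of $t$.

If an admissible $V$ had the same $T_c$ along a sequence $k\to0$, Section III would give $A\equiv0$. By (8), $u(\varepsilon)$ would then be a nonzero constant. But $u(\varepsilon)=\varphi(\varepsilon)^Tv$ tends to zero as $\varepsilon\to\infty$, a contradiction.

**The data need not be taken at low density.** Let $V_1$ and $V_2$ be admissible and independent of $k$. Suppose that, throughout $0<\mu<\mu_*$, each $T_c$ is positive and each zero eigenvalue of $K_{T_c}+V$ is simple. For local potentials with negative Fourier transform this holds with $\mu_*=\infty$ [16].

The lowest eigenvalue of $K_T^{-1/2}VK_T^{-1/2}$ is then analytic in $(\mu,T)$ near the critical curve, and its $T$-derivative is positive. Hence $T_c(\mu)$ is analytic on $(0,\mu_*)$. Agreement of $T_{c,1}$ and $T_{c,2}$ on any subinterval, however short, extends to $\mu\to0$ and forces $V_1=V_2$.

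## VI. Summary and Conclusions

The known low-density formulas recover the scattering length from the superfluid. We have shown that the exact BCS critical temperature recovers the entire admissible $s$-wave interaction, and that the exact gap recovers a local potential under the conditions of Theorem 2. Universality describes the leading term, but the terms beyond it distinguish any two forces.

These are uniqueness theorems for exact data. Section III D shows that the distinguishing signal can be extremely small, so the theorems are consistent with the near equality of realistic neutron gaps [10]. We do not claim that observed cooling curves have the accuracy needed for a reconstruction.

The results also belong to mean-field theory with free single-particle energies. They do not include the medium polarization that lowers the gap of a real gas [17]. We have not settled whether the gap determines a nonlocal interaction, nor what happens at $a=\infty$, where $T_c/\mu$ is no longer small.

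## Appendix A: Independence of the thermal moments

We prove the lemma with the difference-equation form of an argument of Ostrowski [18], which we give in full.

Let $\Omega=\mathbb C((z^{-1/2}))$ be the field of formal series in descending half-integer powers of $z$, and let $\partial=d/dz$. The shift $\tau=e^{2\pi i\partial}$, which sends $z$ to $z+2\pi i$, is an automorphism of $\Omega$. Its fixed elements are the constants. Indeed, if $cz^\alpha$ is the leading nonconstant term of $F$, then $\tau F-F$ has the leading term $2\pi ic\alpha z^{\alpha-1}$.

By (4),

$$
Z_l:=z^{l+3/2}I_l(1/z)=\frac{\pi\partial}{\sin\pi\partial}\,\frac{z^{l+3/2}}{l+3/2}.
$$

Since $\tau-1=2i\,e^{i\pi\partial}\sin\pi\partial$, we obtain

$$
\tau Z_l-Z_l=e_l,\qquad e_l=2\pi i\,(z+i\pi)^{l+1/2}.
$$

For $n\in\mathbb Z$ let $r_n=(z+i\pi n)^{1/2}\in\Omega$, and let $\mathbb F$ be the field generated by all $r_n$ over $\mathbb C(z)$. The polynomials $z+i\pi n$ are distinct primes. The products of finitely many distinct $r_n$ therefore form a basis of $\mathbb F$ over $\mathbb C(z)$. Also $\tau r_n=r_{n+2}$. Because $z^{1/2}\in\mathbb F$, it suffices to show that the $Z_l$ are algebraically independent over $\mathbb F$.

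Suppose that $\Pi(Z_0,\dots,Z_L)=0$ for a nonzero polynomial $\Pi$ over $\mathbb F$. Fix a monomial order compatible with total degree. Choose $\Pi$ with the smallest leading monomial and with leading coefficient $1$. Its degree is some $d\ge1$.

Let $\tau\Pi$ be the polynomial with shifted coefficients. Then $(\tau\Pi)(X+e)-\Pi(X)$ also vanishes at $X=Z$. It has no monomial as large as the leading one of $\Pi$, so it is zero. Its homogeneous parts of degrees $d$ and $d-1$ give

$$
\tau\Pi_d=\Pi_d,\qquad \sum_le_l\,\frac{\partial\Pi_d}{\partial X_l}=\Pi_{d-1}-\tau\Pi_{d-1}.
$$

The first identity says that $\Pi_d$ has complex coefficients. In the second, compare the coefficients of a monomial that occurs in at least one $\partial\Pi_d/\partial X_l$. This gives $\sum c_le_l=F-\tau F$, with $F\in\mathbb F$ and complex $c_l$ not all zero. Equivalently,

$$
p(z)\,r_1=F-\tau F
$$

for a nonzero polynomial $p$.

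Let $F_n\in\mathbb C(z)$ be the coefficient of the basis element $r_n$ in $F$. Then

$$
F_n-\tau F_{n-2}=p\,\delta_{n,1}.
$$

Only finitely many $F_n$ are nonzero. The equations with $n=3,5,\dots$ force $F_1=0$, and those with $n=-1,-3,\dots$ force $F_{-1}=0$. The equation with $n=1$ now gives $p=0$, a contradiction. ∎

## Appendix B: Derivation of Theorem 2

We may assume $b<1$. Take $\rho=|V|^{1/2}+e^{-r}$, so that $\rho e^{br}\in L^2$.

### 1. Every solution is small

Put $y=-W\rho\alpha$, so that $\Delta=\varphi^Ty$. Equation (10) gives $\langle\alpha,(E+V)\alpha\rangle=0$. With $E\ge\xi$ and property 2, this implies $\int(c\varepsilon-\mu)|\alpha|^2d\nu\le0$. As in [5], the bound $|\alpha|\le1$ then gives $\int\varepsilon|\alpha|^2d\nu=O(k^5)$. Hence $\|y\|$ and $\sup|\Delta|$ are $O(k^{5/2})$.

The gap equation reads $y=-W\int Py\,d\nu/E$. Insert $P(\varepsilon)=P(\mu)+\xi Q$ and define

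$$
M_E=\int(\xi/E-1)\,Q\,d\nu.
$$

The factor $|\xi/E-1|$ is at most $2$ for $\varepsilon<2\mu$ and at most $C\|y\|^2/\xi^2$ beyond, so $\|M_E\|=O(k^3)$. The equation says that $(1+RM_E)y$ is a multiple of $R\varphi(\mu)$.

It follows that $\Delta(\mu)\ne0$. The vector $w=y/\Delta(\mu)$ is real and tends to $R\varphi(0)/a$ as $k\to0$. With $h=\varphi^Tw$, we have

$$
w+WJ=0,\qquad h(\mu)=1,\qquad J=\int\frac{\varphi h\,d\nu}{\sqrt{\xi^2+D^2h^2}}.
\tag{B1}
$$

### 2. Isolating the logarithm

Fix any $k>0$ and a bounded set of vectors $w$ with $h(\mu)=1$. Choose an interval around $\mu$ so small that $s=\xi/h$ is an analytic coordinate on a complex disc several times larger. Outside the interval, the binomial series expands $J$ in convergent powers of $D^2$.

Inside the interval, the integral is

$$
\int_{s_-}^{s_+}\frac{F(s)\,ds}{\sqrt{s^2+D^2}},\qquad F\,ds=\varphi\,d\nu.
$$

Expand $F=\sum F_ns^n$. The integrals $j_n$ of the monomials obey

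$$
nj_n=\bigl[s^{n-1}\sqrt{s^2+D^2}\bigr]_{s_-}^{s_+}-(n-1)D^2j_{n-2}.
$$

Here $j_1$ and $j_0-2\ln(1/D)$ are analytic in $D^2$. The series converge geometrically for small $D$, with bounds that depend only on $\sup\|F\|$ and on the sizes of the interval and the disc. With $\beta_j=\binom{-1/2}{j}$, we obtain

$$
J=\ln(1/D)\,\mathcal A+\mathcal B,\qquad
\mathcal A=2\sum_j\beta_jD^{2j}\operatorname*{Res}_{\xi=0}\frac{\varphi h^{2j+1}d\nu}{\xi^{2j+1}}.
\tag{B2}
$$

Both $\mathcal A$ and $\mathcal B$ are analytic in $(w,D^2)$, and neither depends on the chosen interval.

We also need the form of the coefficients of $\mathcal B$. Differentiate $j_n$ with respect to $s_\pm$ and use homogeneity in $(s_\pm,D)$. This shows that the inner contribution at order $D^{2j}$ is the Hadamard finite part of $\beta_j\int F|s|^{-2j-1}ds$, plus a constant multiple of $F_{2j}$. Changing back from $s$ to $\xi$ adds only local terms. Thus

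$$
\mathcal B_j=\beta_j\,\mathrm{f.p.}\!\int\frac{\varphi h^{2j+1}d\nu}{|\xi|^{2j+1}}+\text{a polynomial in the derivatives of $h$ and $\varphi\sqrt\varepsilon$ at $\mu$}.
$$

Each coefficient of $\mathcal A$ and $\mathcal B$ is therefore a polynomial in $w$. Its coefficients are analytic in $k$ near $(0,\infty)$, as one sees by Taylor expanding the numerator about $\mu$ on a fixed interval.

We now treat the logarithm as an independent unknown $L$ and study the system

$$
w+W(L\mathcal A+\mathcal B)=0,\qquad\varphi(\mu)^Tw=1.
\tag{B3}
$$

### 3. Low density

Put $\theta=D/\mu$ and $\Lambda=(2k/\pi)(L+\ln\mu)$. Take the inner interval to be $|\xi|<\mu/8$. We claim that

$$
L\mathcal A+\mathcal B=\Lambda\tilde{\mathcal A}+\tilde{\mathcal B},
$$

with $\tilde{\mathcal A}$ and $\tilde{\mathcal B}$ jointly analytic in $(w,\theta^2,k)$ near $\theta=k=0$.

For $\varepsilon<9\mu/8$ this follows by rescaling $\varepsilon=\mu x$. For $\varepsilon>\varepsilon_0$, with $\varepsilon_0$ small and fixed, it is immediate.

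In the remaining range, the term of order $\theta^{2j}$ is $\beta_j\mu^{2j}\int\varphi h^{2j+1}\xi^{-2j-1}d\nu$. Expand the numerator in $\varepsilon$ and $\xi^{-2j-1}$ in $\mu/\varepsilon\le8/9$. Only half-integer powers of $\varepsilon$ are integrated, so no logarithms arise. The two endpoints give power series in $k$, bounded by $C^{2j+1}$ on a fixed complex disc. The sum over $j$ converges for small $\theta$, which proves the claim.

At $\theta=k=0$ we have $\tilde{\mathcal A}=\varphi(0)$ and $\tilde{\mathcal B}=Gw$. System (B3) is then linear and invertible, with the solution

$$
w=R\varphi(0)/a,\qquad\Lambda=-1/a.
$$

The implicit function theorem gives a unique nearby solution $w(k,\theta^2)$, $\Lambda(k,\theta^2)$, analytic in both arguments.

By step 1, any physical solution has $\theta\to0$ and $w\to R\varphi(0)/a$. Since $W\varphi(0)\ne0$, equation (B1) also gives $\Lambda\to-1/a$. The physical solution therefore lies on this analytic branch, and

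$$
\frac{2k}\pi\ln\frac1\theta=\Lambda(k,\theta^2).
\tag{B4}
$$

In particular, $\theta$ is exponentially small. Conversely, monotonicity shows that (B4) has exactly one root in $0<\theta<k$. This gives the existence and uniqueness stated in Section IV.

Suppose that two potentials have equal gaps along a sequence $k\to0$. Then $\Lambda^{(1)}-\Lambda^{(2)}$ vanishes at the corresponding points $(k,\theta^2)$. Its first nonzero coefficient in $\theta^2$ would behave as a power of $k$ and dominate all later terms. Hence $\Lambda^{(1)}\equiv\Lambda^{(2)}$.

### 4. Continuation to all densities

Solve (B3) in powers of $D^2$, writing $w=\sum w_jD^{2j}$ and $L=\sum L_jD^{2j}$. At every order, the same linear operator acts on $(w_j,L_j)$, and the source is a polynomial in the earlier coefficients.

This operator is the identity plus a compact operator on $L^2\oplus\mathbb C$. It is analytic in $k$ near $(0,\infty)$ and invertible for small $k$. By the analytic Fredholm theorem its inverse is meromorphic, and so is each $L_j(k)$. Step 3 therefore gives

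$$
L_j^{(1)}(k)=L_j^{(2)}(k)
$$

for all $j$ and all $k>0$ away from poles. The physical gap need not be small at these $k$, because we use only the formal system (B3).

### 5. High density

Write $\sqrt\varepsilon=k+q$, $D=2kd$ and $w=kX$. Put $\psi(p)=\rho\sin pr$ and $H(q)=\psi(k+q)^TX$, so that $H(0)=1$. Then

$$
J=\frac1\pi\int_{-k}^\infty\frac{\psi(k+q)\,H(q)\,dq}{\sqrt{q^2(1+q/2k)^2+d^2H(q)^2(1+q/k)^{-2}}}.
$$

The vector $\psi$ is bounded and analytic in $|\operatorname{Im}p|<b$, and $\|\psi(p)\|\le C\min(1,p)$ for $p>0$. For $X$ in a fixed complex ball, step 2 therefore applies uniformly in large $k$, with a fixed inner interval in $q$.

Outside that interval, the second term under the square root is at most $C|d|^2$ times the first. The outer integral is thus bounded by

$$
C\int\frac{dq}{|q(1+q/2k)|}=O(\ln k).
$$

With $\lambda=-(L+\ln2k)/(\pi k)$, system (B3) becomes

$$
X=2\lambda W\sum_j\beta_jd^{2j}\operatorname*{Res}_{q=0}\frac{\psi(k+q)H(q)^{2j+1}}{q^{2j+1}}+O\Bigl(\frac{\ln k}k\Bigr).
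\tag{B5}
$$

The error is analytic and uniform for bounded $(X,\lambda)$ and small complex $d$.

Let $U(q)=\int_0^\infty V\cos(qr)\,dr$. By the Riemann–Lebesgue lemma,

$$
\psi(k+q)^TW\psi(k+q')\to\tfrac12U(q-q')
$$

locally uniformly in the strip. Since $U(0)\ne0$, the linear system at $d=0$ has a uniformly bounded inverse. The implicit function theorem gives a solution of (B5) that is analytic and bounded on a disc in $d^2$ independent of $k$. Its Taylor coefficients are those of step 4, rescaled.

By Montel's theorem, $(H,\lambda)$ has limit points as $k\to\infty$. Each of them satisfies

$$
H(q)=\lambda\sum_j\beta_jd^{2j}\operatorname*{Res}_{q'=0}\frac{U(q-q')H(q')^{2j+1}}{q'^{\,2j+1}},\qquad H(0)=1.
\tag{B6}
$$

This equation has a unique solution in powers of $d^2$. At each order it gives $H_j(q)=\lambda_jU(q)$ plus known terms, and the normalization fixes $\lambda_j$. By step 4, the limiting series $\lambda=\sum\lambda_jd^{2j}$ is the same for the two potentials.

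### 6. Reading off the moments

The leading coefficient is $\lambda_0=1/U(0)$, so $U(0)$ is determined. We normalize it to $1$.

The recursion makes $\lambda_j$ a polynomial in $U''(0),U^{(4)}(0),\dots$. Equation (B6) is covariant under a common rescaling of $q$ and $d$, so this polynomial has weight $2j$ when $U^{(2i)}(0)$ is given weight $2i$. Therefore

$$
\lambda_j=\gamma_j\,U^{(2j)}(0)+\text{a polynomial in lower derivatives}.
$$

It remains to check that $\gamma_j\ne0$. Linearize (B6) about $U=H=\lambda=1$ in the direction $\dot U=\cos qr-1$. Define

$$
\langle F\rangle=\sum_j\frac{\beta_jd^{2j}F^{(2j)}(0)}{(2j)!},\qquad
B=\langle\cos qr\rangle=\sum_j\frac{(dr/2)^{2j}}{(j!)^2}.
$$

The linearized equation is

$$
\dot H(q)=\dot\lambda+B\cos qr-1+(1+d\,\partial_d)\langle\dot H\rangle,\qquad\dot H(0)=0.
$$

Its solution is

$$
\dot H=B(\cos qr-1),\qquad\dot\lambda=1-\bigl(1+\tfrac12d\,\partial_d\bigr)B^2.
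$$

Every coefficient of $B^2$ in powers of $(dr)^2$ is positive. Hence $\gamma_j\ne0$ for all $j\ge1$.

The $\lambda_j$ thus determine all derivatives of $U$ at $0$. The function $U$ is analytic in a strip and is the cosine transform of $V$, so $V_1=V_2$. ∎
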